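\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bd}{\partial}
\newcommand{\td}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\RG}{R\Gamma}
\newcommand{\OW}{\Omega^{\mathrm{Witt}}}
\newcommand{\OG}{\Omega^{\mathrm{glob}}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Surgery theory for intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which algebraic Poincar\'e complexes over a rational group ring are the intersection chain complexes of Witt spaces, and we classify the realizations by a surgery exact sequence. We also show that pseudomanifolds over $B\pi$ whose intersection homology satisfies Poincar\'e duality globally have bordism group $H_n(\pi;\Z)\oplus L^n(\Q\pi)$. Both results hold in all dimensions $n\geq 4$.
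\end{abstract}

\tableofcontents

\section{Introduction}

Goresky and MacPherson \cite{GM1,GM2} introduced intersection homology so that Poincar\'e duality, and the part of manifold theory that rests on it, would be available for singular spaces. Most of the subsequent work runs from geometry to algebra. One computes on links, passes to neighborhoods of strata, for instance by means of the Leray sheaves and spectral sequences of Friedman \cite{Fr07}, and arrives at global invariants. For a Witt space $X$ with a regular cover $\td X$ with group $\pi$, the end product is the intersection chain complex of $\td X$. This is an algebraic Poincar\'e complex over $\Q\pi$, and its cobordism class is the symmetric signature $\sigma(X)\in L^n(\Q\pi)$ \cite{CSW,FM}.

For manifolds, such invariants are powerful because surgery theory runs in the other direction. It says when the algebra comes from a space, and in how many ways. For intersection homology, the known results in this direction concern bordism classes. Siegel \cite{Si} identified the bordism groups of Witt spaces in positive dimensions with the $L$-groups of $\Q$, and Woolf \cite{Wo} identified the stable Witt bordism of a polyhedron with its Witt groups of constructible sheaves. These theorems do not say which chain complexes or sheaves occur, or how far a space is determined by them. Nor do they give a geometric meaning to all of $L^n(\Q\pi)$. We answer these questions here.

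Call an algebraic Poincar\'e complex $D$ over $\Q\pi$ \emph{connected} if it has no homology in negative degrees and its homology in degree $0$ is identified with $\Q$. If $D$ has dimension $n$, it has a signature in $L^n(\Q\pi)$ and a fundamental class in $H_n(\pi;\Q)$. Together they form a class
$$\lambda(D)\in\Lambda_n(\pi)=L^n(\Q\pi)\oplus H_n(\pi;\Q).$$
Our first main result, Theorem \ref{T: sequence}, says that for $n\geq4$ \emph{the complex $D$ is the intersection chain complex of a Witt space if and only if $\lambda(D)$ comes from the Witt bordism of $B\pi$}. Furthermore, the set $\mc S(D)$ of realizations, up to cobordisms that induce isomorphisms on intersection homology, lies in an exact sequence
$$\OW_{n+1}(B\pi)\longrightarrow\Lambda_{n+1}(\pi)\longrightarrow\mc S(D)\longrightarrow\OW_n(B\pi)\longrightarrow\Lambda_n(\pi).$$
The input is a chain complex alone. No homotopy type, cup product, stratification or normal bundle has to be given. For example, if $\pi$ is a torsion-free hyperbolic group with a finite $B\pi$ of dimension less than $n$, then every connected $D$ has exactly one realization.

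The second main result concerns the \emph{global Witt} spaces of Friedman and McClure \cite{FM}. These are pseudomanifolds over $B\pi$ with arbitrary singularities, subject only to the condition that the two middle perversity intersection homologies of $\td X$ agree. They bear the same relation to Witt spaces that Poincar\'e spaces bear to manifolds. Theorem \ref{T: global} says that, for every group $\pi$ and every $n\geq 4$, the fundamental class and the symmetric signature give an isomorphism from their bordism group,
$$\OG_n(B\pi)\cong H_n(\pi;\Z)\oplus L^n(\Q\pi).$$
So the $L$-groups of rational group rings are bordism groups of singular spaces, and assembly is the passage from local to global Poincar\'e duality.

Both results are deduced from a local one, Theorem \ref{T: sheaf}, which is a converse to Leray sheaf computations. \emph{On a compact polyhedron $K$, every symmetrically self-dual constructible complex of formal dimension at least $\dim K+2$, whose cohomology begins with the constant sheaf in degree $0$, is the direct image of the intersection complex of a Witt space.}

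There are three difficulties. First, intersection homology classes are not represented by spheres, and they pass through the singular set. We move a $k$-dimensional class into a slice of dimension $2k$ or $2k+1$, where it can be killed by a double cone without disturbing any other degree. Second, this works only up to the middle dimension. We reach the higher dimensions indirectly, by building both the result of a surgery and its trace from their boundaries. Third, a cycle in $\td X$ need not project to an embedded cycle in $X$, and then it cannot be coned off. We map a neighborhood of it to a complex built from its double points, and we perform the surgery on the Leray sheaf of that map.

\subsection{Outline}

Section \ref{S: bg} fixes conventions and recalls algebraic surgery, in a version that allows degenerate forms. In Section \ref{S: handles}, we compute the intersection homology of a neighborhood of a cycle and construct singular handles.

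Section \ref{S: fill} uses these handles to realize algebraic null-cobordisms over a field, and Section \ref{S: sheaves} extends this to sheaves on a polyhedron. In Section \ref{S: group}, we deduce that elementary algebraic surgeries over a group ring are geometric, and in Section \ref{S: cobordisms} we pass to general cobordisms.

The two main theorems are proved in Section \ref{S: main}, and Section \ref{S: apps} gives some applications. Three lemmas of PL topology are stated where they are needed and proved in Section \ref{S: PL}.

\begin{remark}[Relation to earlier work]
The closest predecessor is Siegel's paper \cite{Si}. Irreducible cycles and the middle-dimensional handle of Lemma \ref{L: cone}(b) are his. Pardon \cite{Pa} and Friedman \cite{Fr09} adapted his bordism computation to other coefficients, and Banagl, Laures and McClure \cite{BLM} constructed $L$-homology fundamental classes.

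Algebraic surgery and assembly are due to Ranicki \cite{Ra80,Ra92}, and our language for them follows \cite{CDH}. The simplex by simplex construction of Section \ref{S: sheaves} is the method of mock bundles \cite{BRS}. The enlargement of the control space in Section \ref{S: group} is in the spirit of the algebraic $\pi$--$\pi$ theorem \cite[\S10]{Ra92}.

The stratified surgery of Browder--Quinn \cite{BQ} and Weinberger \cite{We} addresses a different problem: it fixes a stratified homotopy type and classifies up to homeomorphism. Here the singularities are free to change, and the equivalence relation is coarser. Theorem \ref{T: global} may be compared with the description of Poincar\'e bordism by $L$-theory and normal bordism; see \cite{HV,Kl}. We do not treat integer coefficients or characteristic $2$.
\end{remark}

\section{Background and terminology}\label{S: bg}

Throughout, the coefficient field $F$ is either $\Q$ or a prime field of odd characteristic.

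\subsection{Pseudomanifolds and intersection homology}

A \emph{pseudomanifold} will be a compact, oriented, normal PL pseudomanifold with a collared, possibly empty, boundary. Normalization does not change intersection homology. To preserve normality, cones are formed one component at a time. A connected pseudomanifold has connected regular part, and it is not separated by a subpolyhedron of codimension $2$. We use the standard properties of intersection homology found in \cite{GM2,Bo,Fr20}.

The only perversities we need are
$$\bar m(c)=\lfloor (c-2)/2\rfloor,\qquad \bar n(c)=\lfloor (c-1)/2\rfloor .$$
The symbol $\bar p$ stands for either one, and $D\bar p$ for the other. Let $\mc P_{\bar p}$ be the Deligne sheaf, extended over the boundary by means of the collar. It is $F$ on the regular part, and along a stratum of codimension $c$ its cohomology lies in degrees $0,\dots,\bar p(c)$. If $\dim X=n$, then
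\begin{equation}\label{E: duality}
I^{\bar p}H_k(X)\cong H^{n-k}(X,\bd X;\mc P_{\bar p})\cong H^k(X;\mc P_{D\bar p})^*.
\end{equation}
The cone formula says that $I^{\bar p}H_i(cL)$ is $I^{\bar p}H_i(L)$ for $i\leq D\bar p(\dim L+1)$ and is zero for larger $i$.

The pseudomanifold $X$ is a \emph{Witt space} if its even-dimensional links have no middle-dimensional $I^{\bar m}H$; equivalently, $\mc P_{\bar m}\simeq\mc P_{\bar n}$. A space \emph{over $B\pi$} is a space with a map to $B\pi$, and we write $p:\td X\to X$ for the induced cover. A pseudomanifold over $B\pi$ is a \emph{global Witt space} if $I^{\bar m}H_*(\td X)\to I^{\bar n}H_*(\td X)$ is an isomorphism. The two bordism groups are denoted $\OW_n(B\pi)$ and $\OG_n(B\pi)$. We recall that the bordism theory of all oriented pseudomanifolds is integral homology.

\subsection{Forms and fillings}

We work in one of the following stable $\infty$-categories, each with its usual duality $A\mapsto A^\vee$:
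\begin{itemize}
\item finite complexes of $F$-vector spaces;
\item complexes of $F\pi$-modules equivalent to finite free complexes;
\item complexes of sheaves on a finite simplicial complex $K$, constructible with respect to the open simplices, with Verdier duality.
\end{itemize}
Fibers, quotients and pullbacks are meant in the homotopy sense.

Put $\mc B(A,A')=R\mathrm{Hom}(A,A'^\vee)$, and let $Q(A)$ be the symmetric part of $\mc B(A,A)$. It is a natural direct summand, since $2$ is invertible. A \emph{$d$-dimensional form} on $A$ is a map $F\to Q(A)[-d]$. Its underlying map $A\to A^\vee[-d]$ need not be an equivalence. For sheaves on $K$, a form is the same as a map $\RG(K;\Sym^2A)\to F[-d]$.

An \emph{$n$-dimensional filling} of an $(n-1)$-dimensional form $A$ is a map $E\to A$ together with a null-homotopy of the pulled back form. A filling of $0$ is just an $n$-dimensional form. Any map $T\to E$ makes $T$ a filling of $A$, and this is what we mean by a map of fillings.

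Let $E_c=\fib(E\to A)$. The null-homotopy gives a pairing of $E$ with $E_c$, which restricts to an $n$-dimensional form on $E_c$. We record the pairing by either of the dual maps
$$E\longrightarrow E':=E_c^\vee[-n],\qquad C^{\bar m}(E):=E_c[n]\longrightarrow C^{\bar n}(E):=E^\vee .$$
The complexes $C^{\bar p}(E)$ are graded homologically. The \emph{defect} of $E$ is $\cof(E\to E')$. If it vanishes, $E$ is \emph{Poincar\'e}, and then so is $A$. A Poincar\'e form $M$ over $F\pi$ is an algebraic Poincar\'e complex in the sense of \cite{Ra92}. It has a class $\sigma(M)\in L^n(F\pi)$, which is zero exactly when $M$ has a Poincar\'e filling.

Two fillings $E$ and $D$ of $A$ glue to an $n$-dimensional form $E\cup D$. Its underlying complex is $E\times_AD$, and the form is the difference of the two null-homotopies. A \emph{cobordism} from $E$ to $D$ is a filling $T$ of $E\cup D$; equivalently, it is a diagram of fillings $E\leftarrow T\to D$. The defect of $T$ and the complexes $C^{\bar p}(T)$ always refer to the first description. Let $C^{\bar p}(T,E)$ be the cofiber of $C^{\bar p}(E)\to C^{\bar p}(T)$. The definitions give
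\begin{equation}\label{E: relative}
C^{\bar m}(T,E)=\fib(T\to D)[n+1],\qquad C^{\bar n}(T,D)=\fib(T\to D)^\vee,
\end{equation}
and likewise with $E$ and $D$ exchanged.

\subsection{Algebraic surgery}

We use two operations on an $n$-dimensional filling $E$.

A \emph{surgery datum} is a map $G\to E_c$ with a null-homotopy of the induced form on $G$. Put $G^\perp=\fib(E\to G^\vee[-n])$. The null-homotopy lifts $G$ to $G^\perp$. The result of \emph{balanced surgery} along $G$ is $E_G=G^\perp/G$, and its \emph{trace} is $E\leftarrow G^\perp\to E_G$.

The result of \emph{upper surgery} along an arbitrary map $E\to R$ is the filling $D=\fib(E\to R)$. Its trace is $E\leftarrow D=D$. The trace of a balanced surgery adds the same cells to both chain complexes of $E$. The trace of an upper surgery adds cells only to $C^{\bar n}(E)$.

\begin{lemma}\label{L: surgery}
\emph{(a)} The trace of a balanced surgery is a cobordism. Both it and $E_G$ have the same defect as $E$.

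\emph{(b)} Let $E\leftarrow T\to D$ be any cobordism. Then $G=\fib(T\to D)$ is a surgery datum, and $T$ is the trace of balanced surgery along $G$, followed by the trace of an upper surgery along a map $E_G\to R$. Here
\begin{align*}
R&=\fib\big(C^{\bar m}(T,D)\to C^{\bar n}(T,D)\big)[-n],\\
R^\vee&=\cof\big(C^{\bar m}(T,E)\to C^{\bar n}(T,E)\big)[-1].
\end{align*}
\end{lemma}
\begin{proof}
For Poincar\'e complexes this is Ranicki's theorem \cite[\S4]{Ra80}, and the proof does not use nondegeneracy. For any map $G\to T$, the complex $Q(T/G)$ is the fiber of
$$Q(T)\longrightarrow Q(G)\times_{\mc B(G,G)}\mc B(G,T).$$
So to descend the filling structure of $T$ along $T\to T/G$, for $G\to T_c$, is to give compatible null-homotopies of the form on $G$ and of the pairing of $G$ with $T$. The first makes $G$ a surgery datum, and the second lifts $T\to E$ to a map $T\to G^\perp$ under $G$.

Taking $T=G^\perp$ gives the cobordism in (a). Dualizing the defining triangles shows that $(E_G)'=\fib(E'\to G^\vee[-n])/G$, and that for the trace $T'=\fib(E'\to G^\vee[-n])$. Hence the defects agree.

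In (b), the lift induces a map of fillings $D\to E_G$ with $T=G^\perp\times_{E_G}D$. Its cofiber is
$$R=G^\perp/T=\fib\big(E/T\to G^\vee[-n]\big),$$
and the two formulas follow from \eqref{E: relative}.
\end{proof}

\subsection{The form of a pseudomanifold}\label{S: geometric}

Let $\dim X=n$. Since $2\bar m(c)\leq c-2$, the singular strata contribute to $H^*(X,\bd X;\Sym^2\mc P_{\bar m})$ only in degrees at most $n-2$. So this cohomology vanishes above degree $n$, and in degree $n$ it is the compactly supported cohomology of the regular part of the interior. The orientation therefore defines a map
$$\RG(X,\bd X;\Sym^2\mc P_{\bar m})\longrightarrow F[-n],$$
uniquely up to contractible choice. By uniqueness, these maps are compatible with boundaries, gluing, and products with discs.

Thus $A(X)=\RG(X;\mc P_{\bar m})$ is a filling of the form $A(\bd X)$. Similarly, a map $f:X\to K$ with constructible direct images gives a filling $A_K(X)=Rf_*\mc P_{\bar m}$. A map $X\to B\pi$ gives a filling $A_\pi(X)=\RG_c(\td X;\mc P_{\bar m})$. If $K$ is over $B\pi$, then $A_\pi(X)$ is obtained from $A_K(X)$ by \emph{assembly}, the exact functor $\mc E\mapsto\RG_c(\td K;p^*\mc E)$, which preserves duality \cite[\S9]{Ra92}.

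By Verdier duality, $A(X)\to A(X)'$ is the map induced by $\mc P_{\bar m}\to\mc P_{\bar n}$, and
$$C^{\bar p}(A_\pi(X))\simeq I^{\bar p}C_*(\td X).$$
So $X$ is a global Witt space exactly when $A_\pi(X)$ is Poincar\'e. If $X$ is also closed, we put $\sigma(X)=\sigma(A_\pi(X))$. This is the sheaf-theoretic version of the symmetric signature; we will not need to compare it with the singular chain version of \cite{FM}.

A cobordism of pseudomanifolds rel boundary gives an algebraic cobordism. We say that an algebraic filling or cobordism is \emph{realized} if it is equivalent to a geometric one, relative to the boundary or the initial end already given. A surgery is realized if its trace is.

\section{Neighborhoods of cycles and singular handles}\label{S: handles}

In this section and the next there is no group. Let $Y$ be a closed connected pseudomanifold of dimension $d$, and let $k\geq 1$. A nonzero PL $k$-cycle is \emph{irreducible} if removing a subpolyhedron of dimension less than $k$ from its support leaves a connected $k$-manifold in the regular part.

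\begin{lemma}\label{L: irreducible}
If $2k\leq d$, every class in $I^{\bar p}H_k(Y)$ is represented by an irreducible $\bar p$-allowable cycle.
\end{lemma}
\begin{proof}
This is proved in Section \ref{S: PL}.
\end{proof}

\begin{lemma}\label{L: neighborhood}
Let $N$ be a regular neighborhood of the support of an irreducible $\bar n$-allowable $k$-cycle $z$. For both perversities, $I^{\bar p}H_i(N)=0$ for $i>k$. If $z$ is $\bar p$-allowable, then $z$ is a basis of $I^{\bar p}H_k(N)$.
\end{lemma}
\begin{proof}
Let $Z$ be the support, and let $\Sigma$ be the singular set of $Y$. Since $N-Z\cong\bd N\times(0,1]$, the dual of $I^{\bar p}H_i(N)$ is
$$H^i(N;\mc P_{D\bar p})=H^i(Z;\mc P_{D\bar p}|_Z).$$
The intersection of $Z$ with a singular stratum of codimension $c$ has dimension at most $k-c+\bar n(c)$, and the stalks there lie in degrees at most $\bar n(c)$. As $2\bar n(c)\leq c-1$, the set $Z\cap\Sigma$ contributes only in degrees less than $k$. So the group vanishes for $i>k$. For $i=k$ it is a quotient of $H^k_c(Z-\Sigma;F)$, which has dimension at most $1$ by irreducibility. Finally, $z$ is nonzero in $H_k(N)=H_k(Z)$.
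\end{proof}

\begin{lemma}\label{L: cone}
Let $U$ be a regular neighborhood of an irreducible $k$-cycle $z$ in a closed pseudomanifold of dimension $e$. Put $\hat U=U\cup c(\bd U)$ and $H=c\hat U$.
\begin{enumerate}
\item[(a)] Suppose that $e=2k+1$ and $z$ is $\bar n$-allowable. Then $I^{\bar m}H_*(H,U)=0$, and $I^{\bar n}H_*(H,U)$ has a single generator, in degree $k+1$, with boundary $z$.
\item[(b)] Suppose that $e=2k$, that $z$ is $\bar m$-allowable, and that $z\cdot z=0$. Then, for both perversities, $I^{\bar p}H_*(H,U)$ has a single generator, in degree $k+1$, with boundary $z$. If $U$ is a Witt space, so is $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t=D\bar p(e)$. By the cone formula, $I^{\bar p}H_i(\hat U)$ is $I^{\bar p}H_i(U)$ for $i\leq t$. For $i=t+1$ it is the image of $I^{\bar p}H_i(U)$ in $I^{\bar p}H_i(U,\bd U)$. Passing to $H$ keeps the degrees up to $t'=D\bar p(e+1)$.

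In (a), for $\bar p=\bar m$ we have $t=t'=k$, so nothing changes. For $\bar p=\bar n$ we have $t=k-1$ and $t'=k$, and $I^{\bar n}H_k(U,\bd U)=I^{\bar m}H_{k+1}(U)^*=0$. So exactly the class $z$ is lost.

In (b), $t=k-1$ for both perversities. For $\bar p=\bar n$ also $t'=k-1$. For $\bar p=\bar m$ we have $t'=k$, but the image of $z$ in $I^{\bar m}H_k(U,\bd U)=I^{\bar n}H_k(U)^*=(Fz)^*$ is $z\cdot z=0$. Again exactly $z$ is lost. The only new even-dimensional link is $\hat U$, and we have just seen that $I^{\bar m}H_k(\hat U)=0$.
\end{proof}

By \eqref{E: duality}, a map $A(Y)\to F[-k]$ is a class in $I^{\bar n}H_k(Y)$, and a map $F[k-d]\to A(Y)$ is a class in $I^{\bar m}H_k(Y)$.

\begin{proposition}\label{P: handles}
\emph{(a)} If $2k+1\leq d$, every upper surgery along a map $A(Y)\to F[-k]$ is realized.

\emph{(b)} If $2k\leq d$, every balanced surgery along a datum $F[k-d]\to A(Y)$ is realized. If $Y$ is a Witt space, the cobordism can be taken to be one.
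\end{proposition}
\begin{proof}
Let $z$ be the class in question. Suppose $d>2k$, and let $N$ be a regular neighborhood of an irreducible representative. Then
$$I^{\bar p}H_k(N,\bd N)=I^{D\bar p}H_{d-k}(N)^*=0,$$
so $z$ comes from $\bd N$. This is a closed bicollared pseudomanifold, and it is connected because the cycle has codimension at least $2$. By repeating the step, we find for any $e$ with $2k\leq e\leq d$ a closed connected $V$ of dimension $e$, with $V\times D^{d-e}\subset Y$, which carries $z$. For an irreducible representative in $V$, form $U$ and $H$ as in Lemma \ref{L: cone}, and put
$$T=(Y\times I)\cup_{U\times D^{d-e}\times 1}(H\times D^{d-e}).$$
This is a cobordism starting at $Y$, and $I^{\bar p}H_*(T,Y)=I^{\bar p}H_*(H,U)$. With $e=2k+1$, Lemmas \ref{L: cone}(a) and \ref{L: surgery}(b) prove (a).

For (b), take $e=2k$. We need $z\cdot z=0$ in $V$. This holds if $k$ is odd, and it is part of the datum if $d=2k$. If $d>2k$, then $V$ is a hypersurface in a slice of dimension $2k+1$. Inside a small regular ball of that slice, disjoint from $z$, add an unknotted $S^k\times S^k$ to $V$ by connected sum. Let $a$ and $b$ be the two sphere factors. For each $t\in F$, the class $z_t=z+a+tb$ has the same image in $Y$ as $z$. If $k$ is even, then $z_t\cdot z_t=z\cdot z\pm2t$, which vanishes for one value of $t$. Lemmas \ref{L: cone}(b) and \ref{L: surgery}(b) now show that $T$ realizes balanced surgery along $z$ for \emph{some} null-homotopy.

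The homotopy classes of null-homotopies form a torsor under the dual of $H^{d+1}(\Sym^2(F[k-d]))$. This group is zero unless $d=2k+1$ and $k$ is odd, when it is $F$. In that case every $z_t$ gives a cobordism $T_t$. The null-homotopies belonging to $T_0$ and $T_t$ differ by the self-intersection number of a $(k+1)$-cycle in $T_0\cup_YT_t$. The cycle consists of chains in the two copies of $H\times 0$ and a homology in $Y\times I$ between their boundaries. We take this homology to lie in $V\times I$, except for one stage during which $a$ is changed to $a+tb$ inside the ball.

Push the cycle along the collar coordinate of $V$, which continues as the $D^1$ coordinate of the handles. Intersections occur only during the exceptional stage. Their number is the difference of the values of the Seifert form of the unknotted $S^k\times S^k$ on $a+tb$ and on $a$, which is $\pm t$. So every null-homotopy occurs.
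\end{proof}

\section{Fillings over a field}\label{S: fill}

\begin{definition}\label{D: admissible}
Let $Y$ be a closed pseudomanifold, possibly empty. A filling $E$ of $A(Y)$ is \emph{admissible} if
\begin{enumerate}
\item $E$ has no cohomology in negative degrees;
\item $H^0(E)=F$, and $1$ restricts to the constant section $1$ on $Y$;
\item the defect of $E$ has no cohomology in degrees $\leq0$.
\end{enumerate}
\end{definition}

These conditions hold for $A(W)$ if $W$ is connected and $\bd W=Y$. They are the only restrictions.

\begin{theorem}\label{T: fill}
Let $Y$ be closed of dimension $d\geq1$. Every admissible filling $E$ of $A(Y)$ is realized, together with its class $1$, by a pseudomanifold $W$ with $\bd W=Y$. If $Y$ is a Witt space and $E$ is Poincar\'e, then $W$ can be taken to be a Witt space.
\end{theorem}
\begin{proof}
By admissibility, $E'$ has no negative cohomology and $H^0(E')=F$. So $E_c$ and $E$ lie in degrees at most $d+1$, and pairing with $1$ identifies $H^{d+1}(E_c)$ with $F$. We obtain an exact sequence
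\begin{equation}\label{E: top}
H^d(E)\longrightarrow H^d(A(Y))\xrightarrow{\ \int\ }F\longrightarrow H^{d+1}(E)\longrightarrow0 .
\end{equation}

\emph{Step 1: removing the upper half of $E$.} Let $i$ be the top degree of the cohomology of $E$, and suppose $i\geq d/2$. Choose a nonzero $x\in H^i(E)$, and view it as a map $G=F[-i]\to E$. Give $E/G$ the zero form, and apply Lemma \ref{L: surgery}(b) to the cobordism $A(Y)\leftarrow E\to E/G$. It shows that $G$ is a surgery datum on $A(Y)$, that $E/G$ is a filling of $A(Y)_G$, and that $E$ is the union of this filling with the trace. For a suitable $x$, the surgery is realized:
\begin{itemize}
\item If $i=d+1$, then $Y$ is empty by \eqref{E: top}, and we use a $0$-handle. We scale $x$ so that $1\in H^0(E)$ restricts to $1$ on the handle.
\item If $i=d$, then by \eqref{E: top} we can choose $x$ so that its image is dual to the difference of two points of $Y$. These lie in different components if $Y$ is disconnected. We use an ordinary $1$-handle in the regular part. Here, as in the previous case, the null-homotopy is unique.
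\item If $i<d$, then $Y$ is connected by \eqref{E: top}, and we use Proposition \ref{P: handles}(b) with $k=d-i$.
\end{itemize}
There is a triangle $(E/G)_c\to E_c\to G^\vee[-d-1]$, so $(E/G)'=E'/G$. Thus $E/G$ has the same defect as $E$, and it is an admissible filling of the new boundary. It has smaller total dimension. By induction, we may assume that $E$ lies in degrees at most $s=\lfloor(d-1)/2\rfloor$. Then $Y$ is connected.

\emph{Step 2: matching the lower half.} We claim that $H^1(E)\to H^1(A(Y))$ is injective. A class in the kernel lifts to $E_c$. Its pairing with $H^d(E_c)$ therefore factors through $H^d(E)=0$, so it maps to zero in $H^1(E')$. By the third condition of Definition \ref{D: admissible}, the class is zero.

It follows that $C=\cof(E\to A(Y))$ has cohomology only in positive degrees. If $H^k(C)\neq0$ for some $k\leq s$, choose a nonzero map $C\to F[-k]$. By Proposition \ref{P: handles}(a), upper surgery along the composite $A(Y)\to F[-k]$ is realized. The complex $E$ is an admissible filling of the new boundary, and its union with the trace is the original filling. (Its defect changes by $F[k-d+1]$, which lies in positive degree.) The total dimension of $H^*(C)$ has dropped. So we may assume that $H^k(C)=0$ for $k\leq s$.

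\emph{Step 3: coning off.} Now $E\simeq\tau_{\leq s}A(Y)=A(cY)$ over $A(Y)$, because $s=\bar m(d+1)$. The null-homotopies agree, because $\Sym^2E$ lies in degrees less than $d$. So $cY$ realizes $E$.

Finally, suppose that $Y$ is a Witt space and $E$ is Poincar\'e. Step 1 preserves both properties and uses only Witt cobordisms. After it, $H^k(C)=H^{d-k}(E)^*=0$ for all $k\leq d/2$. So Step 2 is not needed. If $d$ is even, we also get $H^{d/2}(A(Y))=0$, so $cY$ is a Witt space.
\end{proof}

\section{Leray sheaves}\label{S: sheaves}

Let $K$ be a finite simplicial complex. For a simplex $\alpha$, write $|\alpha|$ for its dimension, and write $\alpha_v$ for the dual cell in $\alpha$ of a vertex $v$. A \emph{$K$-space} is a pseudomanifold $X$ covered by closed subpolyhedra $X_v$, indexed by the vertices of $K$, with the following local structure. Each point has a neighborhood identified with an open subset of $M\times\alpha$, for some pseudomanifold $M$ and some $\alpha\in K$, so that $X_v$ corresponds to $M\times\alpha_v$ (which is empty for $v\notin\alpha$). The \emph{block} $X_\alpha=\bigcap_{v\in\alpha}X_v$ is then a pseudomanifold of dimension $\dim X-|\alpha|$, and
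$$\bd(X_\alpha)=(\bd X)_\alpha\cup\bigcup_{\beta>\alpha}X_\beta .$$

A simplicial map $X\to K$ makes $X$ a $K$-space, by taking preimages of dual cells. Conversely, collars decompose any $K$-space into the products $X_\alpha\times\alpha$, and the projections define a map $f:X\to K$ whose fiber over the open simplex $\alpha$ is $X_\alpha$. If we start from a simplicial map, then $f$ is its composite with a self-map of $K$ that preserves each simplex. The Leray sheaf $A_K(X)=Rf_*\mc P_{\bar m}$ is constructible, with stalks $A(X_\alpha)$.

For a closed $K$-space $Y$, a filling $\mc E$ of $A_K(Y)$ is \emph{admissible} if it satisfies Definition \ref{D: admissible} with cohomology sheaves in place of cohomology groups. In particular, $\mc H^0(\mc E)$ is the constant sheaf $F_K$. If all blocks of $W$ are nonempty and connected, then $A_K(W)$ is admissible.

\begin{theorem}\label{T: sheaf}
Let $Y$ be a closed $K$-space of dimension $n-1$, possibly empty, where $n\geq\dim K+2$. Every admissible filling $\mc E$ of $A_K(Y)$ is realized, together with its section $1$, by a $K$-space $W$ with $\bd W=Y$. If $Y$ is a Witt space and $\mc E$ is Poincar\'e, then $W$ can be taken to be a Witt space.
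\end{theorem}
\begin{proof}
We first describe $\mc E$ one simplex at a time; compare \cite[\S\S4--5]{Ra92}. The map $\mc E\to A_K(Y)$ defines a single complex $\mc F$ on $K\times[0,1)$, equal to $\mc E$ on $K\times0$. The filling structure is an extension of the given map $\RG_c(K\times(0,1);\Sym^2\mc F)\to F[-n]$ to all of $K\times[0,1)$.

Add the open simplices of $K\times 0$ in order of decreasing dimension. Let $O$ be the open set reached just before $\alpha$. To extend a complex from $O$ over $\alpha$ is to give a complex $\mc E_\alpha$ with a map to $A_\alpha$, the homotopy limit of the stalks at the cells of $O$ incident to $\alpha$. There is a triangle
$$\Sym^2\mc E_\alpha[-|\alpha|-1]\longrightarrow\RG_c(O;\Sym^2\mc F)\longrightarrow\RG_c(O\cup\alpha;\Sym^2\mc F),$$
whose first map factors through $\Sym^2A_\alpha[-|\alpha|-1]$. So the form over $O$ determines a form of dimension $n-|\alpha|-1$ on $A_\alpha$. An extension of the form over $\alpha$ is precisely a structure on $\mc E_\alpha$ of a filling of $A_\alpha$. The fiber of $\mc E_\alpha\to A_\alpha$ is the costalk of $\mc E_c$, up to a shift. Hence the defect of this filling is the stalk of the defect of $\mc E$.

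We now construct the blocks $W_\alpha$, and an equivalence with $\mc F$ and its form, in the same order. Suppose that this has been done over $O$, and put
$$L_\alpha=Y_\alpha\cup\bigcup_{\beta>\alpha}W_\beta .$$
This is a closed pseudomanifold, by the gluing argument for mock bundles \cite[II.1]{BRS}. Indeed, choose collars in order of decreasing dimension of the simplices. Near an interior point of $W_\beta$, they identify each $W_\gamma$ with $\alpha<\gamma<\beta$ with the product of $W_\beta$ and the dual cell of $\gamma$ in $\beta$. The union of these dual cells is a manifold near the barycenter of $\beta$. The same argument applies along $Y$, if we regard $Y$ as the piece belonging to one more vertex. The orientations are matched by the incidence numbers of $K$.

By Mayer--Vietoris, $A_\alpha\simeq A(L_\alpha)$, and this respects the forms by the uniqueness in Section \ref{S: geometric}. So $\mc E_\alpha$ is an admissible filling of $A(L_\alpha)$. Since $\dim L_\alpha\geq1$, Theorem \ref{T: fill} realizes it by a pseudomanifold $W_\alpha$. This extends the equivalence over $O\cup\alpha$.

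At the end, $W=\bigcup_vW_v$ is a $K$-space with boundary $Y$, by the same local description. It is locally a product of blocks with discs, so it is a Witt space if all the blocks are.
\end{proof}

\section{Surgery over a group ring}\label{S: group}

\begin{theorem}\label{T: handles}
Let $X$ be a pseudomanifold of dimension $n\geq4$ over $B\pi$, with $\td X$ connected. Let $1\leq k\leq n-2$. Then the following are realized by cobordisms rel boundary over $B\pi$:
\begin{enumerate}
\item[(a)] every upper surgery along a map $A_\pi(X)\to F\pi[-k]$;
\item[(b)] every balanced surgery along a datum $F\pi[k-n]\to A_\pi(X)_c$.
\end{enumerate}
In (b), if $X$ is a Witt space, the cobordism can be taken to be one.
\end{theorem}

These surgeries do not change $H_0$, so the other end of the cobordism again has a connected cover. Put
$$q=n-k\geq2,\qquad\delta=2k-n .$$
The surgery is performed along a class $z\in I^{\bar p}H_k(\td X)$, where $\bar p=\bar n$ in (a) and $\bar p=\bar m$ in (b). We need two lemmas, whose proofs are in Section \ref{S: PL}.

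\begin{lemma}\label{L: position}
The class $z$ is represented by an allowable cycle with nonempty compact support $Z$ in the interior of $\td X$, such that $\dim(Z\cap gZ)\leq\delta$ for all $g\neq1$. (If $\delta<0$, this means that $Z\cap gZ$ is empty.) If $k=1$, we can take $Z$ connected.
\end{lemma}

\begin{lemma}\label{L: control}
Let $S\subset\pi-\{1\}$ be a finite set, empty if $\delta<-1$. There are a finite complex $K$ over $B\pi$, a $K$-space structure on a regular neighborhood $U$ of $p(Z)$ whose projection $f:U\to K$ is a map over $B\pi$, and a finite contractible subcomplex $B\subset\td K$, such that
\begin{enumerate}
\item $p(B)=K$ and $\td f(Z)\subset B$;
\item for $g\in S$, the set $\td f(Z\cap gZ)$ lies in a nonempty contractible subcomplex of $B\cap gB$;
\item $\dim K\leq\max(\delta+2,0)$, and $\dim K\leq\max(\delta+1,0)$ if $S$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T: handles}]
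\emph{Step 1: lifting the surgery to sheaves.} The cycle defines a class in the cohomology with supports $H^q_Z(\td X;\mc P_{\bar p})$, hence a map $p_!F_Z[-q]\to\mc P_{\bar p}$. Given $K$, $U$ and $B$ as in Lemma \ref{L: control}, put
$$\mc A=A_K(U),\qquad\mc G=p_!F_B[-q],\qquad\mc G^*=\mc G^\vee[-n]=p_!\omega_B[-k],$$
where $\omega_B$ is the dualizing complex of $B$. Since $\td f(Z)\subset B$, we obtain a map $\mc G\to\mc A_c$ in case (b). In case (a) we obtain, by duality, a map $\mc A\to\mc G^*$. Since $B$ is contractible, $\mc G$ assembles to $F\pi[-q]$, and these maps assemble to $z$. In case (a) we take $S$ empty, and there is nothing more to lift.

In case (b) we must also lift the null-homotopy, and this dictates the choice of $S$. We have
$$p_!F_Z\otimes p_!F_Z=\bigoplus_{g\in\pi}p_!F_{Z\cap gZ}.$$
So the complex of $n$-dimensional bilinear forms on $p_!F_Z[-q]$ is $\bigoplus_gC_*(Z\cap gZ;F)[-\delta]$. The corresponding complex for $F\pi[-q]$ is $F\pi[-\delta]$. The map between them, given by assembly and restriction along $F\to\RG(Z;F)$, is the sum of the augmentations. The local form and the given null-homotopy of its image define a point in the fiber of this map, and thus a class
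$$o=(o_g)\in\bigoplus_g\td H_\delta(Z\cap gZ;F).$$
Here homology is reduced, with $\td H_{-1}(\emptyset)=F$. Let $S$ be the finite set of $g\neq1$ with $o_g\neq0$. It is empty if $\delta<-1$.

The same construction for $\mc G$ gives the class $\td f_*(o)\in\bigoplus_g\td H_\delta(B\cap gB;F)$. This is zero, by property 2 of Lemma \ref{L: control} for $g\in S$, and by contractibility of $B$ for $g=1$. Its vanishing says that the bilinear form on $\mc G$ has a null-homotopy that assembles to the given one. Symmetric forms are a natural summand of bilinear forms, so the same holds for the symmetric form. Thus $\mc G$ is a surgery datum that assembles to the given datum.

\emph{Step 2: making the blocks connected.} Treat the simplices $\alpha$ in order of decreasing dimension. If $U_\alpha$ is empty, add a sphere $\bd(D^{n-|\alpha|+1}\times\alpha)$, cut into blocks by the dual cells of $\alpha$. If $U_\alpha$ is disconnected, choose small regular discs in two of its components, away from $p(Z)$. Attach a $1$-handle $D^1\times D^{n-|\alpha|}\times\alpha$ along their products with $\alpha$. These moves affect only the blocks of $\alpha$ and its faces. After finitely many, we reach a $K$-space $U_1$ whose blocks are nonempty and connected. Nothing has changed near $p(Z)$, so Step 1 applies equally to $U_1$.

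Let $X_1$ be the result of these moves on $X$, and let $T_0$ be their trace. As $K$ is connected, so are $U_1$ and $T_0$. So the $0$-handles can be cancelled, leaving $r$ handles of index $1$. Their attaching classes vanish in $IH_0(\td X)=F$. Hence, with $J=(F\pi)^r[-1]$,
$$A_\pi(T_0)\simeq A_\pi(X)\oplus J,\qquad A_\pi(X_1)\simeq A_\pi(X)\oplus\big(J\oplus J^\vee[-n]\big),$$
where the last summand is orthogonal and hyperbolic. The cycle $z\times I$ defines a class of degree $q\geq2$ on $T_0$, which has no component in $J$. So on $X_1$ our surgery is the original surgery on the first summand. If $k=1$, then $K$ is a point and $U$ is connected, so $r=0$.

\emph{Step 3: performing the surgery.} Now $\mc A=A_K(U_1)$ is admissible. In both cases the trace of the surgery on sheaves is $\mc T=\fib(\mc A\to\mc G^*)$. The result is $\mc E=\mc T$ in case (a), and $\mc E=\mc T/\mc G$ in case (b). We check that these are admissible. The stalks of $\mc G$ lie in degree $q\geq2$, and those of $\mc G^*$ lie in degrees at least $k-\dim K$.

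In case (a), $k-\dim K\geq\min(q-1,k)\geq1$. So $\mc T$ agrees with $\mc A$ in degrees $\leq0$. We have $\mc T'=\mc A'$ and $\mc E'=\mc A'/\mc G$. The defects of $\mc T$ and $\mc E$ are therefore built from the defect of $\mc A$, from $\mc G^*$ and from $\mc G[1]$, all of which lie in positive degrees.

In case (b), $k-\dim K\geq\min(q-2,k)\geq0$. The section $1$ of $\mc A$ maps to $H^0(K;\mc G^*)=H_k(B)=0$. So again $\mc T$ and $\mc E$ agree with $\mc A$ in degrees $\leq0$. The defects are unchanged, by Lemma \ref{L: surgery}(a).

In both cases, $n-\dim K\geq\min(2q-2,n)\geq2$. So Theorem \ref{T: sheaf} realizes $\mc E$ by a $K$-space $U_2$ with boundary $\bd U$. A second application realizes $\mc T$ by a $K$-space with boundary $U_1\cup-U_2$. In case (b), these are Witt spaces if $X$ is. They are spaces over $B\pi$, because $K$ is. Extend by a product over the rest of $X_1$. By Step 1, the resulting cobordism realizes the required surgery on $X_1$.

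\emph{Step 4: cancelling the extra handles.} The theorem is now proved for $k=1$. In general, use that case $r$ times to perform balanced surgery along the summand $J^\vee[-n]=(F\pi)^r[1-n]$. The composite of the three cobordisms is the required trace on the summand $A_\pi(X)$, and it is zero on the other summand.
\end{proof}

\section{Realizing cobordisms}\label{S: cobordisms}

In this section $\pi$ is finitely generated, all complexes are over $F\pi$, and $n\geq4$. A pseudomanifold over $B\pi$ can be given a connected cover without changing its boundary or its bordism class, by forming connected sums of its components and of copies of $S^1\times S^{n-1}$.

\subsection{Augmentations}

An \emph{augmentation} of a form or filling $E$ is a map $\epsilon:C^{\bar n}(E)\to F$ to the trivial module. For a filling, it is required to extend a given augmentation of the boundary. Geometric complexes have an obvious augmentation. An augmented $E$ is \emph{connected} if both $C^{\bar p}(E)$ have no homology in negative degrees, and $\epsilon$ induces isomorphisms $H_0C^{\bar p}(E)\cong F$.

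An $n$-dimensional form $M$ is a symmetric $n$-cycle in $C\otimes_{F\pi}C$, where $C=M^\vee$. If $M$ is augmented, the image of this cycle under $\epsilon\otimes\epsilon$ is a class
$$[M]\in H_n(F\otimes^L_{F\pi}F)=H_n(\pi;F).$$
For $M=A_\pi(X)$ this is the image of the fundamental class of $X$, since the form restricts along $F_X\to\mc P_{\bar m}$ to the cup product form. If $M$ is Poincar\'e, put
$$\lambda(M)=(\sigma(M),[M])\in\Lambda_n(\pi):=L^n(F\pi)\oplus H_n(\pi;F).$$

\begin{lemma}\label{L: envelope}
Let $A$ be a Poincar\'e form with $\sigma(A)=0$. Every filling $E$ of $A$ has a map of fillings to a Poincar\'e filling $D$. An augmentation of $E$ induces one of $D$.
\end{lemma}
\begin{proof}
Regard $E$ as a surgery datum on $A$. The result $A_E$ is Poincar\'e cobordant to $A$, so it has a Poincar\'e filling $L$. Let $D=E^\perp\times_{A_E}L$ be the union of $L$ with the trace. It receives a map from $E^\perp\times_{A_E}0=E$. The augmentation is $D^\vee\to E^\vee\to F$.
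\end{proof}

\begin{lemma}\label{L: lambda}
Let $M$ be an augmented $n$-dimensional form.
\begin{enumerate}
\item[(a)] $M$ has an augmented filling if and only if $[M]=0$.
\item[(b)] If $M$ is Poincar\'e, it has an augmented Poincar\'e filling if and only if $\lambda(M)=0$.
\item[(c)] Every element of $\Lambda_n(\pi)$ is the class of an augmented Poincar\'e form.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Attach free cells to $M^\vee$ so as to factor $\epsilon$ through a quasi-isomorphism $C_\infty\to F$. If $[M]=0$, the form bounds in $C_\infty\otimes_{F\pi}C_\infty$. It then bounds in $C_1\otimes_{F\pi}C_1$ for some finite subcomplex $C_1\supset M^\vee$, and we may symmetrize the bounding chain. So $C_1^\vee$ is an augmented filling. This proves (a), and (b) follows by Lemma \ref{L: envelope}.

In the same way, any class in $H_n(\pi;F)$ is represented by a symmetric cycle on a finite subcomplex of a free resolution of $F$. Lemma \ref{L: envelope}, with $A=0$, replaces this form by a Poincar\'e form with the same class. The signature can then be adjusted by adding a Poincar\'e form with zero augmentation.
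\end{proof}

We record the effect of elementary surgeries on an augmented filling $T$ of dimension $N$.
\begin{itemize}
\item A class in $H_iC^{\bar m}(T)$ with $2i<N$ is a surgery datum for degree reasons. The surgery attaches an $(i+1)$-cell along this class to both $C^{\bar p}(T)$. The complex so obtained is the new $C^{\bar p}(T)$ with an $(N-i)$-cell attached.
\item Upper surgery along a class in $H_iC^{\bar n}(T)$ attaches an $(i+1)$-cell to $C^{\bar n}(T)$. The old $C^{\bar m}(T)$ is the new one with an $(N-i)$-cell attached.
\end{itemize}
The augmentation extends over the trace provided that it vanishes on the class. This is a condition only for $i=0$. We then call the surgery \emph{augmented}.

\begin{lemma}\label{L: connect}
An augmented Poincar\'e filling of dimension $n$ can be made connected by augmented balanced surgeries.
\end{lemma}
\begin{proof}
The lowest homology module of a finite complex is finitely generated, so we can kill the homology in negative degrees. A surgery along the zero class in degree $-1$ adds a $0$-cell, on which we take $\epsilon=1$. Now $\epsilon:H_0\to F$ is onto. Its kernel is finitely generated because $\pi$ is, and we kill that as well.
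\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{T: realize}
Let $W$ be a pseudomanifold of dimension $n\geq4$ over $B\pi$, with $\td W$ connected, and put $E=A_\pi(W)$. Let $D$ be a connected Poincar\'e filling of $A_\pi(\bd W)$.
\begin{enumerate}
\item[(a)] If $[E\cup D]=0$, then $W$ is cobordant rel boundary, over $B\pi$, to a pseudomanifold that realizes $D$.
\item[(b)] Suppose that $W$ is a Witt space and that $T$ is an augmented Poincar\'e cobordism from $E$ to $D$. Then, after augmented balanced surgeries, $T$ is realized by a Witt cobordism starting at $W$.
\end{enumerate}
\end{theorem}

We first bring the cobordism into a range where Theorem \ref{T: handles} applies.

\begin{lemma}\label{L: normal}
Let $T$ be an augmented cobordism from $E$ to $D$. By augmented surgeries on $T$, all balanced if $T$ is Poincar\'e, we can arrange that
\begin{enumerate}
\item the four complexes $C^{\bar p}(T,E)$ and $C^{\bar p}(T,D)$ have no homology in degrees $\leq1$;
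\item $H_2C^{\bar m}(T,D)\to H_2C^{\bar n}(T,D)$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $N=n+1\geq5$. So for $i\leq1$ the $(N-i)$-cells do not affect homology in degrees $\leq2$.

Let $V$ be $E$ or $D$, and suppose that $C^{\bar p}(T,V)$ has no homology below degree $i$, where $i\leq1$. Then its $H_i$ is finitely generated. Because $V$ is connected and $\epsilon$ extends over $T$, each generator lifts to a class in $H_iC^{\bar p}(T)$ on which $\epsilon$ vanishes. Surgery kills it. We work upward in $i$, at both ends, first for $\bar m$ with balanced surgeries and then for $\bar n$ with upper surgeries. This gives the first condition. If $T$ is Poincar\'e, the two perversities agree, and we are done after the balanced surgeries.

Now let $y_1,\dots,y_r$ generate $H_2C^{\bar n}(T,D)$. As $D$ is Poincar\'e, each $\bd y_j$ may be viewed in $H_1C^{\bar m}(D)$. Perform balanced surgery along its image in $H_1C^{\bar m}(T)$. The new $2$-cell defines a class $y_j'\in H_2C^{\bar m}(T,D)$ with the same boundary as $y_j$. The module $H_2C^{\bar n}(T,D)$ is now generated by the $y_j$ and the $y_j'$. Each difference $y_j-y_j'$ lifts to $H_2C^{\bar n}(T)$, and we kill the lift by an upper surgery. This removes from $C^{\bar m}(T)$ a cell of dimension $n-1\geq3$. So the first condition persists, and the $y_j'$ still come from $C^{\bar m}(T,D)$. They now generate $H_2C^{\bar n}(T,D)$.
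\end{proof}

\begin{proof}[Proof of Theorem \ref{T: realize}]
In (a), Lemma \ref{L: lambda}(a) provides an augmented cobordism $T$. In both cases, apply Lemma \ref{L: normal}, and let $G$ and $R$ be as in Lemma \ref{L: surgery}(b).

By \eqref{E: relative}, $G$ has no cohomology above degree $n-1$, and $G^\vee$ has no homology below degree $2$. By the formulas of Lemma \ref{L: surgery}, $R$ has no cohomology above degree $n-2$, and $R^\vee$ has no homology below degree $1$. So $G$ is equivalent to a finite free complex in degrees $2,\dots,n-1$, and $R$ to one in degrees $1,\dots,n-2$. Each range contains at least two degrees, so stably free modules can be made free.

Let $G_1=F\pi[-q]\to G$ be a cell of top degree. Lemma \ref{L: surgery}(b), applied to $E\leftarrow T\to T/G_1$, writes $T$ as the trace of surgery along $G_1$ followed by a cobordism $E_{G_1}\leftarrow T/G_1\to D$. For the latter, $G$ is replaced by $G/G_1$, and $R$ is unchanged. When the cells of $G$ are exhausted, an upper surgery along $R$ remains. It is a composite of upper surgeries along the cells of $R$, starting in the lowest degree.

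Each of these elementary surgeries is realized by Theorem \ref{T: handles}. The final equivalence with $D$ respects augmentations, since an augmentation of the connected cobordism is determined by its restriction to $W$. In (b) we have $R=0$, so only balanced surgeries occur, and the cobordism is a Witt space.
\end{proof}

\section{The surgery exact sequence and global Witt bordism}\label{S: main}

\subsection{Witt spaces with a given chain complex}

Let $D$ be a connected $n$-dimensional Poincar\'e form over $F\pi$. Its existence forces $\pi$ to be finitely generated. A \emph{Witt structure} on $D$ is a closed Witt space $X$ over $B\pi$, with an equivalence of augmented forms $A_\pi(X)\simeq D$. Given two structures $X_0$ and $X_1$, the cylinder $D\leftarrow D\to D$ is an algebraic cobordism between them. We call the structures \emph{equivalent} if the cylinder is realized by a Witt cobordism $W$ over $B\pi$. In particular, both maps $IH_*(\td X_i)\to IH_*(\td W)$ are then isomorphisms. Let $\mc S(D)$ be the set of equivalence classes.

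\begin{theorem}\label{T: sequence}
For $n\geq4$, the sequence
$$\OW_{n+1}(B\pi)\xrightarrow{\ \lambda\ }\Lambda_{n+1}(\pi)\longrightarrow\mc S(D)\longrightarrow\OW_n(B\pi)\xrightarrow{\ \lambda\ }\Lambda_n(\pi)$$
is exact, in the following sense.
\begin{enumerate}
\item A class $x\in\OW_n(B\pi)$ contains a Witt structure on $D$ if and only if $\lambda(x)=\lambda(D)$.
\item The elements of $\mc S(D)$ in such a class form a torsor under the cokernel of $\lambda:\OW_{n+1}(B\pi)\to\Lambda_{n+1}(\pi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The condition in the first statement is clearly necessary. If it holds, represent $x$ by a Witt space $X$ with connected cover. By Lemma \ref{L: lambda}(b), there is an augmented Poincar\'e cobordism from $A_\pi(X)$ to $D$. Theorem \ref{T: realize}(b) gives a Witt cobordism from $X$ to a structure on $D$.

Now let $X_0$ and $X_1$ be structures in the same class, and let $W$ be a Witt cobordism between them. Glue $A_\pi(W)$ to the cylinder, and put
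$$\theta(W)=\lambda(A_\pi(W)\cup D)\in\Lambda_{n+1}(\pi).$$
Both components of $\lambda$ are additive under gluing. So $\theta$ is additive under composition of cobordisms, and $\theta(W)-\theta(W')=\lambda(W\cup-W')$ for a second choice $W'$. Hence the class $d(X_0,X_1)$ of $\theta(W)$ in the cokernel is well defined and additive. It vanishes for equivalent structures.

Conversely, suppose $d(X_0,X_1)=0$. After adding a closed Witt space to $W$, we have $\theta(W)=0$, and we may make $\td W$ connected. Apply Lemma \ref{L: lambda}(b) and Theorem \ref{T: realize}(b) in dimension $n+1$, to $W$ and the cylinder. They replace $W$, rel boundary, by a Witt space that realizes the cylinder. So the structures are equivalent.

Finally, let $y\in\Lambda_{n+1}(\pi)$, and write $y=\lambda(M)$ by Lemma \ref{L: lambda}(c). The direct sum of $M$ and the cylinder is an augmented Poincar\'e cobordism from $A_\pi(X_0)$ to $D$. Augmented balanced surgeries do not change its invariant $\theta=y$. By Theorem \ref{T: realize}(b), there is a Witt cobordism $W$ from $X_0$ to some structure $X_1$, with $\theta(W)=y$.
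\end{proof}

\subsection{Global Witt spaces}

\begin{theorem}\label{T: global}
For every group $\pi$ and every $n\geq4$, the fundamental class and the symmetric signature define an isomorphism
$$\OG_n(B\pi)\longrightarrow H_n(\pi;\Z)\oplus L^n(F\pi).$$
\end{theorem}
\begin{proof}
Both sides are colimits over the finitely generated subgroups of $\pi$, so we may assume that $\pi$ is finitely generated.

Let $x\in H_n(\pi;\Z)$ and $y\in L^n(F\pi)$. Represent $x$ by a closed pseudomanifold $W$ with connected cover. By Lemmas \ref{L: lambda}(c) and \ref{L: connect}, there is a connected Poincar\'e form $D$ such that $\sigma(D)=y$ and $[D]$ is the image of $x$. By Theorem \ref{T: realize}(a), $W$ is cobordant to a pseudomanifold $X$ with $A_\pi(X)\simeq D$. This is a global Witt space with invariants $(x,y)$.

Next, let $X$ be a closed global Witt space whose invariants vanish. Then $X=\bd W$ for some pseudomanifold $W$ over $B\pi$, which we take to have connected cover. By Lemma \ref{L: envelope}, the filling $E=A_\pi(W)$ maps to an augmented Poincar\'e filling $D$. The diagram $E=E\to D$ is an augmented cobordism, so $[E\cup D]=0$. This remains true when we make $D$ connected by Lemma \ref{L: connect}. By Theorem \ref{T: realize}(a), $D$ is realized by a pseudomanifold with boundary $X$. That pseudomanifold is a global Witt space.
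\end{proof}

\section{Some applications}\label{S: apps}

In this section $F=\Q$. Taking Leray sheaves defines a map of homology theories $\OW_j(K)\to H_j(K;\mathbb L(\Q))$, where $\mathbb L(\Q)$ is the periodic $L$-theory spectrum \cite{Wo}. The signature $\sigma$ is its composite with assembly. On coefficient groups the map is bijective for $j>0$ and injective for $j\leq0$, by Siegel's theorem \cite{Si}. So it is bijective for $j>\dim K$.

\begin{corollary}
Let $\pi$ be a hyperbolic or $\mathrm{CAT}(0)$ group that has a finite $B\pi$ of dimension less than $n$, where $n\geq4$. Then every connected $n$-dimensional Poincar\'e form over $\Q\pi$ has exactly one Witt structure, up to equivalence. Moreover, every closed global Witt space of dimension $n$ with connected cover is joined to a Witt space by a cobordism that induces isomorphisms on the intersection homology of the covers.
\end{corollary}
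\begin{proof}
The group is torsion-free. By the $L$-theoretic and lower $K$-theoretic Farrell--Jones conjectures, proved for these groups by Bartels and L\"uck \cite{BL}, the assembly map $H_j(B\pi;\mathbb L(\Q))\to L^j(\Q\pi)$ is bijective. Also $H_j(\pi;\Z)=0$ for $j\geq n$. So $\lambda$ is bijective in degrees $n$ and $n+1$, and Theorem \ref{T: sequence} gives the first statement. For the second, let $X_1$ be a Witt structure on $A_\pi(X)$. The pseudomanifolds $X$ and $X_1$ are cobordant, since $H_n(\pi;\Z)=0$. Theorem \ref{T: realize}(a) applies to the cylinder, since $H_{n+1}(\pi;\Q)=0$.
\end{proof}

For these groups, then, global duality can always be made local. This fails for groups with torsion. The signature of a Witt space is multiplicative in finite covers, and so the following spaces are not bordant to Witt spaces through global Witt spaces.

\begin{corollary}
In every dimension $4j\geq4$, there is a closed global Witt space over $B(\Z/2)$ with signature $1$ whose double cover has signature $0$.
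\end{corollary}
\begin{proof}
Let $g$ generate $\Z/2$, and apply Theorem \ref{T: global} to the rank one form $\langle g\rangle$ over $\Q[\Z/2]$. Its coinvariants are $\langle1\rangle$, and its underlying rational form is hyperbolic.
\end{proof}

The Novikov conjecture has a similar reading. Rationally, $\OW_n(B\pi)$ is $\bigoplus_{j\geq0}H_{n-4j}(\pi;\Q)$. By periodicity, any element in the source of the rational assembly map lies in the summands with $j\geq1$ once $n$ is large, and there the fundamental class vanishes. So Theorem \ref{T: global} shows that the Novikov conjecture holds for $\pi$ if and only if $\OW_n(B\pi)\to\OG_n(B\pi)$ is rationally injective for all $n\geq4$.

Lastly, we return to spectral sequences. Let $\mc E$ be a constructible complex on $K$ with a Poincar\'e form of dimension at least $\dim K+2$, with no cohomology sheaves in negative degrees, and with $\mc H^0(\mc E)=\Q_K$. By Theorem \ref{T: sheaf}, the hypercohomology spectral sequence of $\mc E$ is the intersection cohomology Leray spectral sequence of a map from a closed Witt space to $K$. The map is a product over each open simplex, though it need not be a fibration. So for such maps, duality is the only constraint on the differentials and the monodromy. In particular, the monodromy need not preserve any lattice.

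\section{Properties of allowable cycles}\label{S: PL}

It remains to prove the three lemmas of PL topology used above.

\begin{proof}[Proof of Lemma \ref{L: irreducible}]
The zero class is represented by a small sphere in the regular part. Otherwise, since $F$ is a prime field, we may rescale the class and choose orientations so that it is represented by a simplicial cycle whose coefficients are images of positive integers. By allowability, the open $k$-simplices of the cycle lie in the regular part.

Suppose $k\geq2$. Replace a simplex with coefficient $a$ by $a$ discs with the same boundary and disjoint interiors, obtained by coning the boundary from distinct points near the barycenter. Then connect all the discs by disjoint tubes $S^{k-1}\times I$ along arcs in the regular part. This is possible, compatibly with orientations, because the regular part is connected and the cycle has codimension at least $2$. The new cycle is irreducible. Neither it nor the evident homology to the old cycle meets the singular set outside the old support. So both are allowable.

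Suppose $k=1$. An allowable $1$-cycle lies in the regular part. If $d\geq3$, it is homologous there to an embedded circle. If $d=2$, then $Y$ is a closed oriented surface. A nonzero class in $H_1(Y;F)$ is a scalar multiple of a primitive integral class, and such a class is represented by a simple closed curve.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L: position}]
Triangulate $X$ and lift the triangulation to $\td X$. Intersection homology does not depend on the stratification, so we may take the cycle to be allowable with respect to all open simplices of codimension $c\geq2$. If $k=1$, we take it to be a multiple of a circle, as above. Push any $k$-simplex of the cycle that lies in the $(n-1)$-skeleton into an adjacent $n$-simplex, rel its boundary. Then for every open simplex $s$ of codimension $c$,
$$\dim(Z\cap s)\leq k-c+\bar n(c),$$
where we put $\bar n(0)=\bar n(1)=0$.

Subdivide so that $Z$ is a subcomplex. Move its vertices slightly and independently, each within the open simplex of the original triangulation that contains it. This is an isotopy that preserves all the original simplices. Let $a$ and $a'$ be open simplices of $Z$ such that $a$ and $ga'$ lie in the same $s$, with $g\neq1$. The closures of $s$ and $g^{-1}s$ are disjoint, so $a$ and $a'$ have no common vertex. The faces that contain the vertices of $a$ together span $s$. Hence the map that sends a perturbation and a point of $a$ to the resulting point of $s$ is a submersion. For a generic perturbation, $a$ and $ga'$ are therefore transverse in $s$, and
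$$\dim(a\cap ga')\leq2(k-c+\bar n(c))-(n-c)=\delta+2\bar n(c)-c\leq\delta .$$
Only finitely many triples $(a,a',g)$ occur.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L: control}]
Put $Z_g=Z\cap gZ$ and $\Delta=\bigcup_{g\neq1}Z_g$. This is a compact polyhedron of dimension at most $\delta$. It consists of the points of $Z$ that share their image in $X$ with another point of $Z$.

We use the following operation. Let $L$ be a finite complex over $B\pi$, and let $C$ be a finite subcomplex of $\td L$. Attach the cone $cC$ to $L$ along $p:C\to L$. Here we use a single cone point, even if $C$ is disconnected or empty. The result is triangulable, since $p$ is simplicial and nondegenerate. The cover extends over it, with one cone on each translate of $C$.

Starting with $p(\Delta)$, perform the operation on $Z_g$ for each $g\in S$, and call the result $K_1$. Put
$$B_1=\Delta\cup\bigcup_{g\in S}\big(cZ_g\cup g^{-1}cZ_g\big)\subset\td K_1 .$$
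Then $cZ_g\subset B_1\cap gB_1$. Perform the operation once more, on $B_1$, to obtain $K$, and let $B=cB_1$. We have $p(B)=K$, and the dimension bounds hold.

Since $B$ is contractible, the inclusion $\Delta\subset B$ extends to a map $Z\to B$. Since $p$ identifies points of $Z$ only within $\Delta$, this map extends equivariantly to $p^{-1}p(Z)$ and descends to $p(Z)\to K$. Compose with the retraction $U\to p(Z)$, and take a simplicial approximation, with $p(Z)$ and the $p(Z_g)$ as subcomplexes. This makes $U$ a $K$-space. Both the simplicial approximation and the passage to the projection $f$ keep each image point within its carrier simplex. So $\td f(Z)\subset B$, and $\td f(Z_g)\subset cZ_g\subset B\cap gB$ for $g\in S$.
\end{proof}

\end{document}
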